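\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{ip}{The incidence problem}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title[The Cartan connection is determined by incidence]{The Cartan connection of an ordinary differential equation is determined by incidence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent We study a version of the equivalence problem for ordinary differential equations (ODEs) in which no regularity is assumed of the transformation.

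\begin{ip}
Suppose that all we know about an equation $y'''=F(x,y,y',y'')$ is which solutions pass through which contact elements $(x,y,y')$. Both are given as abstract sets, without topology. Decide whether this determines the equation up to contact transformations, and hence determines its Cartan connection.
\end{ip}

The problem makes sense for every system
\begin{equation}\label{e.ode}
y^{(n)}=F(x,y,\dots,y^{(n-1)}),\qquad y\in\R^m,\quad n\ge2,
\end{equation}
with $F$ smooth on an open subset $U$ of the jet space $\J^{n-1}$. There are two foliations on $U$. The leaves of $E$ are the lifted solutions. The leaves of $V$ are the connected components of the fibres of $U\to\J^{n-2}$.

Let $\bar U$ carry another such system. A map $\Phi\colon U\to\bar U$ \emph{preserves incidence} if it sends each leaf of $E$ into a leaf of $\bar E$, and each leaf of $V$ into a leaf of $\bar V$. It is an \emph{incidence isomorphism} if it is bijective and $\Phi^{-1}$ preserves incidence too. It is an \emph{equivalence} if in addition it is a diffeomorphism. By the Lie--B\"acklund theorem, an equivalence is locally the prolongation of a contact transformation taking $F$ to $\bar F$. This is a point transformation when $n=2$ or $m\ge2$.

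\begin{example}\label{ex}
Consider $y'''=-y'$ on an open interval $I$ longer than $2\pi$. Choose a short interval $I_1$ with $I_1\cup(I_1+2\pi)\subset I$, and any subset $\Sigma\subset I_1$. For $x\in\Sigma$ interchange the jets $(x,y,p,q)$ and $(x+2\pi,y,p,q)$, and fix all other jets. Since the solutions are $2\pi$-periodic, this is an incidence isomorphism. It need not even be measurable.
\end{example}

In this example two different solutions can be tangent at one point and meet again at another. We show that excluding this makes all regularity assumptions on the transformation unnecessary.

\subsection{The present status}
The equivalence problem for third-order ODEs was solved by E.~Cartan \cite{Car} and S.-S.~Chern \cite{Che}, and H.~Sato and A.~Yoshikawa \cite{SY} found the normal connection. Our starting point is the main theorem on contact geometry in M.~Godli\'nski's thesis, which gives this connection explicitly.

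\begin{theo}[{\cite[Theorem 2.1 and Section 2.3]{God}; see also \cite{GN,SY}}]
A third-order ODE canonically defines a ten-dimensional principal bundle over $\J^2$ with a normal $\mathfrak{sp}(4,\R)$-valued Cartan connection. Two equations are locally contact equivalent exactly when their connections are locally isomorphic. The curvature is generated by the W\"unschmann invariant $W$ and by $F_{qqqq}$. Both vanish exactly when the equation is locally equivalent to $y'''=0$.
\end{theo}

\noindent Here the structure group is taken with all its components, so that equivalences may reverse orientations. B.~Doubrov, B.~Komrakov and T.~Morimoto \cite{DKM} constructed canonical Cartan connections for higher orders and for systems; see also A.~\v Cap, B.~Doubrov and D.~The \cite{CDT}. In all these works the transformations are diffeomorphisms by assumption.

Automatic regularity is known for several particular geometries. For flat models there are the theorems of A.\,D.~Alexandrov \cite{Ale} and E.\,C.~Zeeman \cite{Zee} on Minkowski space, and B.~Shiffman's local form of the fundamental theorem of projective geometry \cite{Shi}. In the curved case, differentiability of homeomorphisms preserving the relevant curves was proved by F.~Brickell \cite{Bri} for sprays, by S.\,W.~Hawking, A.\,R.~King and P.\,J.~McCarthy \cite{HKM} for null geodesics, and by R.~B\"odi \cite{Bod} for smooth stable planes. D.~Malament \cite{Mal} and W.-l.~Huang \cite{Hua} derived continuity for bijections of space-times. When $W=0$ the solution space of a third-order ODE is a conformal Lorentzian manifold, so these Lorentzian results are the closest predecessors of Theorem \ref{th.3}. They do not apply when $W\ne0$. For general Cartan geometries, C.~Frances and K.~Melnick \cite{FM} and J.\,W.~Erickson \cite{Eri} treat homeomorphisms which are limits of smooth automorphisms.

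\subsection{Results of the paper}
Call a third-order equation on $I\times\R^3$ \emph{disconjugate} if all its solutions exist on the open interval $I$, and two different solutions which are tangent at a point have no other common point. Every smooth equation agrees near any given point with a disconjugate one. Our main result is the following.

\begin{theo}[Theorem \ref{th.3}]
Let $U\subset\J^2$ be any open set carrying any smooth third-order ODE. Every injective incidence-preserving map from $U$ to a disconjugate equation is an equivalence onto an open set. In particular it preserves the Cartan connection.
\end{theo}

\noindent The map is not assumed to be continuous, measurable or onto. The equation of Example \ref{ex} is disconjugate precisely when $|I|\le2\pi$, so the hypothesis is sharp in that family.

The incidence problem also has a positive local answer for all orders and all systems.

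\begin{theo}[Theorem \ref{th.n}]
For every system \eqref{e.ode}, each point has a basis of neighbourhoods $U$ with the following property. Every incidence isomorphism of $U$ onto a small open set of another such system is an equivalence.
\end{theo}

\noindent Both theorems rest on a result which is not specific to ODEs.

\begin{theo}[Corollary \ref{cor.homeo}]
A homeomorphism which is an incidence isomorphism between bracket-generating nondegenerate double foliations, of arbitrary ranks, is a diffeomorphism.
\end{theo}

Theorem \ref{th.n} is weaker than Theorem \ref{th.3} in two respects: its proof uses surjectivity, and it uses the shape of $U$. We do not know whether these can be dispensed with when $(n,m)\ne(3,1)$.

\subsection{Notation}
Smooth means $C^\infty$, and leaves are connected. Bars mark objects in the target. We write $j^k_xc$ for the $k$-jet of a solution $c$ at $x$, $\Sol$ for the space of solutions, and $\D$ for the total derivative spanning $E$. For third-order equations $p=y'$ and $q=y''$. A \emph{point} is an element $\xi\in\J^{n-2}$, and $c$ \emph{passes through} $\xi$ if $\xi$ is a jet of $c$. Thus an element of $\J^{n-1}$ is an incident pair $(\xi,c)$.

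\section{Continuous maps of double foliations}

\subsection{The regularity theorem}
A \emph{double foliation} is a manifold $M$ with two smooth foliations $E,V$ whose tangent spaces intersect trivially. We use the same letters for the tangent distributions. Locally $M$ is a submanifold of $X\times Y$, where $X$ and $Y$ are the spaces of leaves of $V$ and of $E$, and both projections are submersions. We call $\xi\in X$ and $c\in Y$ \emph{incident} if $(\xi,c)\in M$. The elements incident with $\xi$ form a submanifold $Y_\xi\subset Y$, and those incident with $c$ form a submanifold $X_c\subset X$.

\begin{definition}
A double foliation is \emph{bracket-generating} if $E\oplus V$ is. It is \emph{nondegenerate} if
\[
\bigcap_{c\in O}T_\xi X_c=0
\]
for every $\xi$ and every nonempty open $O\subset Y_\xi$, and the same holds with $X$ and $Y$ interchanged.
\end{definition}

Nondegeneracy holds if the bracket $E\times V\to TM/(E\oplus V)$ has trivial kernel in each argument. Indeed, a vector in the above intersection lifts to a section of $E$ along an open piece of a leaf of $V$. This section has constant projection to $X$, so its brackets with sections of $V$ lie in $V$.

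For the system \eqref{e.ode} we have $[\partial_{y^{(n-1)}},\D]\equiv\partial_{y^{(n-2)}}$ modulo $V$, and further brackets with $\D$ give all the remaining directions. So every system is nondegenerate and bracket-generating.

\begin{theorem}\label{th.c0}
Let $M$ be a bracket-generating double foliation and $\bar M$ a nondegenerate one. Let $\Phi\colon M\to\bar M$ be continuous and preserve incidence. Suppose that its restriction to each leaf is an open map into the corresponding leaf. Then $\Phi$ is smooth.
\end{theorem}

Applying this to $\Phi$ and to $\Phi^{-1}$ we obtain

\begin{corollary}\label{cor.homeo}
Let $M$ and $\bar M$ be bracket-generating and nondegenerate. An incidence isomorphism $M\to\bar M$ which is a homeomorphism is a diffeomorphism.
\end{corollary}

Neither hypothesis can be omitted. On $M\times\R$, adding the new direction to $V$ destroys only nondegeneracy, and adding it to neither foliation destroys only bracket generation. In both cases every homeomorphism of $\R$ gives an incidence isomorphism.

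\subsection{Two lemmas}
We shall show that $\Phi$ satisfies a functional equation. The regularity of solutions of equations of this type, under a compactness condition such as the one below, is due to A.~J\'arai \cite{Jar}. We include a proof of the version we need.

\begin{lemma}\label{l.jarai}
Let $f$ be a continuous vector-valued function defined near a closed Euclidean ball $B$. Suppose that for each $\xi_0\in B$ an identity
\begin{equation}\label{e.fe}
f(\xi)=G\bigl(f(\zeta_1(\xi,t)),\dots,f(\zeta_K(\xi,t))\bigr)
\end{equation}
holds for all $(\xi,t)$ near some $(\xi_0,t_0)$. Here $G$ and the $\zeta_j$ are smooth, and each $\zeta_j$ is a submersion in $t$ with values in the interior of $B$. These data may depend on $\xi_0$. Then $f$ is smooth in the interior of $B$.
\end{lemma}

\begin{proof}
Let $v$ be a bounded Borel function, and let $a(\xi,t)$ be of class $C^r$, $0\le r\le\infty$, with support in $t$ close to $t_0$. Then
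\begin{equation}\label{e.av}
\xi\longmapsto\int a(\xi,t)\,v(\zeta_j(\xi,t))\,dt\quad\text{is of class }C^r.
\end{equation}
To see this, take the components of $\zeta_j$ as part of the variables of integration.

We first prove that $f$ is Lipschitz on $B$. For $\varepsilon>0$ put
\[
Q_\varepsilon=\sup_{\xi,\xi'\in B}\frac{|f(\xi)-f(\xi')|}{|\xi-\xi'|+\varepsilon}<\infty .
\]
Fix $\xi_0\in B$ and write $u(\xi,t)$ for the argument of $G$ in \eqref{e.fe}. Let $L\ge1$ be a Lipschitz constant of the $\zeta_j$ near $(\xi_0,t_0)$. Write $G(u)=Au+R(u)$, where $A$ is the differential of $G$ at $u(\xi_0,t_0)$. On a small ball about that point, $R$ has Lipschitz constant at most $1/(2KL)$ with respect to the sum of the norms of its $K$ arguments. By continuity $u(\xi,t)$ lies in this ball for $(\xi,t)$ near $(\xi_0,t_0)$.

Integrate \eqref{e.fe} against a smooth probability density $\psi(t)$ concentrated near $t_0$. The term $\int\psi\,Au\,dt$ is smooth by \eqref{e.av}. Hence for $\xi,\xi'\in B$ near $\xi_0$,
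\[
|f(\xi)-f(\xi')|\le C|\xi-\xi'|+\tfrac12Q_\varepsilon\,(|\xi-\xi'|+\varepsilon),
\]
where $C$ and the neighbourhood do not depend on $\varepsilon$. Cover $B$ by finitely many such neighbourhoods, let $C$ be the largest of the constants, and let $\delta$ be a Lebesgue number of the cover. Then
\[
Q_\varepsilon\le\max\bigl(C+\tfrac12Q_\varepsilon,\ 2\delta^{-1}\max\nolimits_B|f|\bigr).
\]
So $Q_\varepsilon$ is bounded as $\varepsilon\to0$, and $f$ is Lipschitz on $B$.

Submersions pull null sets back to null sets. We may therefore differentiate the integrated identity, obtaining for almost every $\xi$
\[
Df(\xi)=\sum_j\int\psi(t)\,\partial_jG(u(\xi,t))\,Df(\zeta_j(\xi,t))\,\partial_\xi\zeta_j(\xi,t)\,dt .
\]
If $f$ is $C^r$ in the interior of $B$, the right-hand side is $C^r$ by \eqref{e.av}, applied with the entries of $Df$ as $v$. Thus $f$ is $C^{r+1}$, and we conclude by induction from $r=0$.
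\end{proof}

A \emph{labelling} of a rooted tree assigns an element of $X$ to each vertex of even depth and an element of $Y$ to each vertex of odd depth, so that adjacent vertices get incident labels.

\begin{lemma}\label{l.tree}
Let $M\subset X\times Y$ be connected and bracket-generating, let $\xi_0\in X$, and let $B\subset X$ be open and nonempty. Suppose that for each $a\in X\sqcup Y$ we have selected a finite nonempty subset from every nonempty open set of elements incident with $a$. Then there is a labelled finite tree such that:
\begin{itemize}
\item[i)] the root has label $\xi_0$, and all terminal vertices have labels in $B$;
\item[ii)] the labels of the children of each non-terminal vertex form one of the selected subsets;
\item[iii)] the nearby labellings have coordinates $(\xi,t)$, with $\xi$ the label of the root, in which each terminal label $\zeta_j(\xi,t)$ is a submersion in $t$.
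\end{itemize}
\end{lemma}

\begin{proof}
Adding a vertex to a tree amounts to taking a fibre product with one of the submersions $M\to X$, $M\to Y$. So the labellings of a tree form a manifold, and restriction to a subtree containing the root is a submersion.

In particular, the chains $(a_0,\dots,a_N)$ of consecutively incident elements with $a_0\in X$ form a manifold $C_N$. By the Chow--Rashevskii theorem every point of $B$ is the end of a chain starting at $\xi_0$. By Sard's theorem, for some even $N$ there is a chain from $\xi_0$ to $B$ at which $(a_0,a_N)\colon C_N\to X\times X$ is a submersion. Let $\mathcal O\subset C_N$ be the open set of all chains which end in $B$ and have this submersion property.

If $i<N$ and $(a_0,\dots,a_i)$ extends to a member of $\mathcal O$, then the possible next elements $a_{i+1}$ form a nonempty open set of elements incident with $a_i$. Starting from $\xi_0$, take as children the subset selected from this open set, and continue to depth $N$. Every branch of the resulting tree belongs to $\mathcal O$. Since restriction to a branch is a submersion, so is each map $(\xi,\zeta_j)$. This gives iii).
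\end{proof}

\subsection{Proof of Theorem \ref{th.c0}}
The statement is local. We may assume that $M\subset X\times Y$ is connected, that $\bar M\subset\bar X\times\bar Y$, and that the four leaf spaces are open in Euclidean spaces. Then $\Phi(\xi,c)=(f(\xi),g(c))$ with $f$ and $g$ continuous.

Let $\xi\in X$ and let $O\subset Y_\xi$ be open and nonempty. The set $g(O)$ is open in $\bar Y_{f(\xi)}$. By nondegeneracy we can select $c_1,\dots,c_k\in O$ with
\[
\bigcap_iT_{f(\xi)}\bar X_{g(c_i)}=0 .
\]
Consider the manifold of tuples $(\bar\xi,\bar c_1,\dots,\bar c_k)$ in which each $\bar c_i$ is incident with $\bar\xi$. The displayed condition says that its projection to $\bar Y^k$ is an immersion at $(f(\xi),g(c_1),\dots,g(c_k))$. So the projection has a smooth local left inverse. By continuity of $f$ and $g$, there is a smooth map $H$ with
\[
f(\xi')=H(g(c_1'),\dots,g(c_k'))
\]
for all incident configurations $(\xi',c_1',\dots,c'_k)$ near $(\xi,c_1,\dots,c_k)$. Make the analogous selections with $X$ and $Y$ interchanged.

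Now fix a closed ball $B\subset X$. For $\xi_0\in B$ apply Lemma \ref{l.tree} to these selections and to the interior of $B$. Composing the maps $H$ from the terminal vertices to the root gives an identity \eqref{e.fe}. By Lemma \ref{l.jarai}, $f$ is smooth. By symmetry so is $g$, and hence so is $\Phi$.\qed

\section{Third-order ODEs modulo arbitrary injections}

\subsection{The main theorem}

\begin{theorem}\label{th.3}
Let $y'''=F$ be a smooth equation on an open set $U\subset\J^2$, and let $y'''=\bar F$ be a disconjugate equation on $\bar I\times\R^3$. Let $\Phi\colon U\to\bar I\times\R^3$ be injective and preserve incidence. Then
\begin{itemize}
\item[i)] $\Phi(U)$ is open and $\Phi\colon U\to\Phi(U)$ is an equivalence;
\item[ii)] $\Phi$ lifts locally to an isomorphism of the normal Cartan connections.
\end{itemize}
\end{theorem}

It remains essentially to prove continuity. As in Darboux's proof of the real fundamental theorem of projective geometry, we recover order from the solvability of a quadratic problem. Here the problem is that of Apollonius: to find a solution tangent to three given ones.

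\subsection{Tangent solutions}
Two solutions are \emph{tangent} if they are different and pass through a common point of $\J^1$. For a disconjugate equation this point is unique, and we call it their \emph{knot}. Their difference has a nondegenerate double zero there and no other zero. So tangent solutions $c,c'$ are pointwise comparable. Put $\sigma(c,c')=1$ if $c\le c'$, and $\sigma(c,c')=-1$ otherwise. The solutions through a point $\xi$ form the \emph{pencil} of $\xi$. The second derivative $q$ identifies it with $\R$, preserving the order.

\begin{lemma}\label{l.short}
Suppose that $|F_y|,|F_p|,|F_q|\le L$ on $I\times\R^3$ and that $|I|<\min(1,1/(3L))$. Then the equation is disconjugate. Moreover, let a solution $e$ be tangent to $d_1,d_2,d_3$ at three different knots. Then every triple near $(d_1,d_2,d_3)$ has a common tangent solution near $e$, with nearby knots.
\end{lemma}

\begin{proof}
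The solutions exist on $I$ by the Lipschitz condition. Let $\eta$ be a difference of two solutions, or a solution of the linearized equation, with three zeros counted with multiplicity. By Rolle's theorem each of $\eta,\eta',\eta''$ vanishes somewhere. The supremum norms on any compact interval containing these zeros therefore satisfy
\[
\|\eta\|\le\|\eta'\|\le\|\eta''\|\le3L|I|\,\|\eta''\|.
\]
So $\eta=0$, which proves disconjugacy.

The function $e-d_i$ has a nondegenerate critical point at the abscissa $x_i$ of the knot. The corresponding critical value depends smoothly on $(e,d_i)$, and its differential with respect to $e$ is $\eta\mapsto\eta(x_i)$. These three functionals are independent by the first paragraph. The implicit function theorem gives the second claim.
\end{proof}

\begin{lemma}\label{l.sign}
The following hold for every disconjugate equation.
\begin{itemize}
\item[i)] Three pairwise tangent solutions have a common knot.
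\item[ii)] Let $c_i$ be tangent to $c_{i+1}$ for $i\in\mathbb Z/4$. If the four knots are not all equal, then $\prod_i\sigma(c_i,c_{i+1})=1$.
\item[iii)] Let $e$ be tangent to $d$, and let $\xi$ be a point of $e$ other than the knot. For $(d',\xi')$ near $(d,\xi)$ there is exactly one solution $\pi_{\xi'}(d')$ through $\xi'$ tangent to $d'$. This solution and its knot with $d'$ depend continuously on $(d',\xi')$. Near $d$, the map $\pi_{\xi'}$ preserves the pointwise order.
\end{itemize}
\end{lemma}

\begin{proof}
i) Order the solutions as $c_1\le c_2\le c_3$. All three agree at the knot of $c_1$ and $c_3$, so this is the knot of every pair.

ii) If the product is $-1$, exactly three of the signs agree. After relabelling, $c_1\le c_2\le c_3\le c_4$. All four solutions then agree at the knot of $c_1$ and $c_4$, so the four knots coincide.

iii) Since $d'$ does not pass through $\xi'$, uniqueness follows from i). For existence assume $d\ge e$; the other case is symmetric. Let $e_{\xi',q}$ run over the pencil of $\xi'$. Let $A$ be a short compact interval centred at the abscissa of the knot and not containing that of $\xi$. The function
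\[
\mu(q,d',\xi')=\min_A\,(d'-e_{\xi',q})
\]
is continuous, strictly decreasing in $q$ and nondecreasing in $d'$. It vanishes at the data of $(e,d,\xi)$. So it has a unique zero $q(d',\xi')$, which is continuous and nondecreasing in $d'$. The function $d-e$ vanishes on $A$ only at the centre. For nearby data the minimum is thus attained near the centre, and this gives the required tangency. It also gives continuity of the knot at $(d,\xi)$, and the same argument applies at each nearby pair.
\end{proof}

\subsection{Proof of Theorem \ref{th.3}}
\subsection*{1)} We localize. Fix $z_0\in U$. After cutting off $F$ outside a neighbourhood of $z_0$ and choosing a short interval $I$, we may assume that Lemma \ref{l.short} applies. Shrinking $I$, choose an open $N\subset\Sol$ such that
\[
U_0=\{j^2_xc:\ x\in I,\ c\in N\}
\]
contains $z_0$ and lies in a coordinate box in $U$ on which $F$ is unchanged. On $U_0$ we have $\Phi(\xi,c)=(f(\xi),g(c))$. Injectivity of $\Phi$ has two consequences. If $c,c'\in N$ are tangent at $\xi$, then $g(c),g(c')$ are tangent at $f(\xi)$. Also, $f$ is injective on the points of each $c\in N$.

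For tangent $c,c'\in N$ define the symmetric function
\[
\tau(c,c')=\sigma(c,c')\,\bar\sigma(g(c),g(c')).
\]
Let $c_1,\dots,c_4\in N$ be as in Lemma \ref{l.sign} ii), with knots not all equal. Two consecutive knots are then different points of one solution, so they have different images. Applying the lemma to both equations gives
\begin{equation}\label{e.quad}
\tau(c_1,c_2)\,\tau(c_2,c_3)\,\tau(c_3,c_4)\,\tau(c_4,c_1)=1 .
\end{equation}

\subsection*{2)} Let $\ell\subset N$ be an open interval in the pencil of $\xi$, and let $b\ne b'$ belong to $\ell$. We claim that
\begin{equation}\label{e.loc}
c\longmapsto\tau(c,b)\,\tau(c,b')\quad\text{is locally constant on }\ell\setminus\{b,b'\}.
\end{equation}

Fix $c\in\ell\setminus\{b,b'\}$. Choose $e\in N$ tangent to $c$ at a point $\xi_1\neq\xi$. Then $c=\pi_{\xi_1}(b)=\pi_{\xi_1}(b')$. Choose points $\xi_2,\xi_3$ of $e$ close to $\xi_1$, with $\xi_1,\xi_2,\xi_3$ all different, and put
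\[
d=\pi_{\xi_2}(b),\qquad d'=\pi_{\xi_3}(b').
\]
These solutions are close to $c$, so they lie in $N$ and differ from $e$. Thus $e$ is tangent to $c,d,d'$ at three different knots. By Lemma \ref{l.short}, for each $\tilde c\in\ell$ near $c$ there is $\tilde e\in N$ tangent to $\tilde c,d,d'$, with knots near $\xi_1,\xi_2,\xi_3$.

Formula \eqref{e.quad} applies to the three cycles
\[
(\tilde c,b,d,\tilde e),\qquad(\tilde c,b',d',\tilde e),\qquad(e,d,\tilde e,d').
\]
In the product of the three identities every factor involving $\tilde e$ occurs twice. Therefore
\[
\tau(\tilde c,b)\,\tau(\tilde c,b')=\tau(b,d)\,\tau(b',d')\,\tau(e,d)\,\tau(e,d').
\]
The right-hand side does not depend on $\tilde c$, which proves \eqref{e.loc}.

\subsection*{3)} We show that $g$ is monotone on a subinterval of $\ell$. Regard $g|_\ell$ as an injective real function $\gamma$ on a real interval. By \eqref{e.loc}, for all $b\neq b'$ the sign of
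\[
(\gamma(c)-\gamma(b))\,(\gamma(c)-\gamma(b'))
\]
is constant on each component of $\ell\setminus\{b,b'\}$. Choose $b,c,b'$ with $\gamma(b)<\gamma(c)<\gamma(b')$, and let $\ell'$ be the component containing $c$. Then $\gamma>\gamma(b)$ on $\ell'$.

Let $c_1<c_2<c_3$ lie in $\ell'$. The sign rule for the pair $(b,c_1)$ shows that $\gamma(c_1)$ is not between $\gamma(c_2)$ and $\gamma(c_3)$. The rule for $(b,c_3)$ shows that $\gamma(c_3)$ is not between $\gamma(c_1)$ and $\gamma(c_2)$. So $\gamma(c_2)$ is always the middle value. Hence $\gamma$ is monotone on $\ell'$, and it has a point of continuity there.

\subsection*{4)} We extend this to all pencils. Say that an incident pair $(\xi,c)$ has \emph{type} $+1$ if $g$, restricted to the pencil of $\xi$, is continuous at $c$ and increasing near $c$. Define type $-1$ in the same way with decreasing in place of increasing.

Let $b,d\in N$ be tangent. Let $\xi$ be a point of $b$ and $\xi'$ a point of $d$, both different from the knot, and suppose that $(\xi',d)$ has a type. For $\tilde b$ near $b$ in the pencil of $\xi$, the solution $g(\pi_{\xi'}(\tilde b))$ is then near $g(d)$. The uniqueness in Lemma \ref{l.sign} iii), applied in the target, gives
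\[
g(\tilde b)=\bar\pi_{f(\xi)}\bigl(g(\pi_{\xi'}(\tilde b))\bigr).
\]
Both projections are continuous and preserve order. So $(\xi,b)$ has the same type as $(\xi',d)$.

Given another point $\xi''$ of $d$, choose $b$ tangent to $d$ at a third point and use this transfer twice. It follows that $(\xi'',d)$ has the same type as $(\xi',d)$. So the type belongs to the solution, and it passes to all tangent solutions in $N$. By step 3), every $c\in N$ is equal or tangent to a solution which has a type. Hence all solutions in $N$ have a type, and $g$ is continuous and monotone on every interval of a pencil contained in $N$.

\subsection*{5)} We prove that $g$ is continuous at each $c\in N$. Changing the sign of $\bar y$ if necessary, we assume that $c$ has type $+1$. Write $b\prec b'$ if $b\le b'$ are different members of one interval of a pencil contained in $N$. For solutions of type $+1$ this implies $g(b)\le g(b')$.

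Let $\Sigma$ be a small coordinate sphere about $g(c)$ in $\bar\Sol$, and let $A\subset\bar I$ be a compact interval of positive length. By compactness there is $\eta>0$ such that $\max_A|\bar c-g(c)|>\eta$ for all $\bar c\in\Sigma$. By continuity along pencils we can choose first $e^\pm$ and then $c^\pm$ with
\[
c^-\prec e^-\prec c\prec e^+\prec c^+,
\]
so that $\max_A|g(c^\pm)-g(c)|<\eta$ and $g(c^+)$ lies inside $\Sigma$. We choose the knot $\xi^\pm$ of $e^\pm$ and $c^\pm$ different from the knot of $e^\pm$ and $c$.

For $c'$ near $c$, Lemma \ref{l.sign} iii) gives
\[
c^-\prec\pi_{\xi^-}(c')\prec c'\prec\pi_{\xi^+}(c')\prec c^+ .
\]
All these solutions have type $+1$. So $g$ maps the two pencil segments leading from $c'$ to $c^+$ onto a continuous path of solutions lying between $g(c^-)$ and $g(c^+)$. This path misses $\Sigma$ and ends inside it. Therefore $g(c')$ lies inside $\Sigma$, as required.

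\subsection*{6)} Let $(\xi,c)$ vary near a fixed element of $U_0$. Let $c_1\in N$ be obtained from $c$ by adding a fixed small constant to its second derivative at $\xi$. Then $f(\xi)$ is the knot of $g(c)$ and $g(c_1)$, and it varies continuously by Lemma \ref{l.sign} iii). Thus $\Phi$ is continuous near $z_0$, and hence on $U$.

By invariance of domain, $\Phi$ is a homeomorphism onto an open set, and it is open on the leaves. Each leaf in $\Phi(U)$ is connected and is partitioned into open images of leaves of $U$. So it is the image of a single leaf, and $\Phi^{-1}$ preserves incidence. Corollary \ref{cor.homeo} gives i). Part ii) follows from the theorem quoted in the Introduction.\qed

\subsection{Consequences}
Taking $\bar F=0$ we obtain a purely synthetic test for flatness.

\begin{corollary}
Let $y'''=F$ be smooth near $z\in\J^2$. The following are equivalent.
\begin{itemize}
\item[i)] $W=0$ and $F_{qqqq}=0$ near $z$.
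\item[ii)] Some neighbourhood of $z$ admits an injective incidence-preserving map to the equation $y'''=0$.
\end{itemize}
\end{corollary}

The next statement concerns the solution space alone. It is an Alexandrov--Zeeman theorem which does not require the solution space to have a conformal structure.

\begin{corollary}
Let two equations be disconjugate, and let $N\subset\Sol$ be open. Let $g\colon N\to\bar\Sol$ be an injection such that $c,c'$ are tangent if and only if $g(c),g(c')$ are. Then $g$ is induced by an equivalence. In particular it is a diffeomorphism onto an open set.
\end{corollary}

\begin{proof}
By Lemma \ref{l.sign} i), the images of the members of $N$ through a point $\xi$ have a common knot $f(\xi)$. So $\Phi(\xi,c)=(f(\xi),g(c))$ preserves incidence on $\{j^2_xc:x\in I,\ c\in N\}$. Let $\xi'\ne\xi''$ be points of $c$, and choose $c',c''\in N$ tangent to $c$ at these points. They are different, and by the same lemma they are not tangent. The same is then true of their images, so $f(\xi')\ne f(\xi'')$. Thus $\Phi$ is injective and Theorem \ref{th.3} applies.
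\end{proof}

\section{Systems of arbitrary order modulo arbitrary bijections}

\subsection{The theorem for systems}
Fix $n\ge2$ and $m\ge1$.

\begin{definition}
An open set $\bar U\subset\J^{n-1}$ with a system $\bar F$ is \emph{small} if it is relatively compact in a strip $\bar I\times\R^{mn}$ to which $\bar F$ extends with two properties. All solutions exist on $\bar I$, and no two different solutions pass through two common points of $\J^{n-2}$.
\end{definition}

Every sufficiently small neighbourhood of a point is small in this sense. Indeed, cut off $\bar F$ so that it is globally Lipschitz. Let $\eta\ne0$ be a difference of solutions with $j^{n-2}_{x_1}\eta=0$. Then $|\eta^{(n)}|\le C\sup|\eta^{(n-1)}|$, so on a sufficiently short interval
\[
|\eta^{(n-1)}(x)-\eta^{(n-1)}(x_1)|\le\tfrac12|\eta^{(n-1)}(x_1)|.
\]
Hence $\eta^{(n-2)}$ has no other zero there.

Let $z_0=j^{n-1}_{x_0}c_0$ be a point of a system \eqref{e.ode}. The \emph{box} $U(\varepsilon,\delta)$ consists of the jets $j^{n-1}_xc$ of solutions with
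\[
|x-x_0|<\varepsilon,\qquad|j^{n-2}_{x_0}(c-c_0)|<\delta,\qquad|(c-c_0)^{(n-1)}(x_0)|<\delta,
\]
the norms being Euclidean. The boxes form a basis of neighbourhoods of $z_0$.

\begin{theorem}\label{th.n}
There is $\varepsilon_0>0$ such that for $\varepsilon,\delta<\varepsilon_0$, every incidence isomorphism of $U=U(\varepsilon,\delta)$ onto a small open set $\bar U$ is an equivalence.
\end{theorem}

Consequently, two germs of systems are equivalent if and only if such a box of the first is incidence isomorphic to a small neighbourhood of the second, with the base points corresponding. The canonical Cartan connections of \cite{DKM,CDT} are therefore determined locally by incidence.

\subsection{Proof of Theorem \ref{th.n}}
We construct countably many Borel sets which are defined by incidence alone and which separate the points of each leaf. This forces $\Phi$ to be Borel, and then continuous.

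\subsection*{1)} We normalize the system. We may assume that $x_0=0$ and $c_0=0$ and, after a cut-off, that $F$ has bounded first derivatives. For $|x|<\varepsilon$ the differential of the flow of the system is $\mathrm{Id}+O(\varepsilon)$. We can thus define coordinates $(s,w,v)$ of the jet $j^{n-1}_xc$ by
\[
x=\varepsilon s,\qquad(c,c',\dots,c^{(n-2)})(x)=\varepsilon\delta w,\qquad c^{(n-1)}(0)=\delta v .
\]
A point is a pair $\xi=(s,w)$. Along a solution $v$ is constant and
\begin{equation}\label{e.ctrl}
\frac{dw}{ds}=(0,\dots,0,v)+\rho(s,w,v),\qquad\rho(s,0,0)=0,\quad\partial_{w,v}\rho=O(\varepsilon),
\end{equation}
uniformly in $\delta$. Denote by $\lambda\in\R^m$ the last block of $w$.

Fix an even integer $k\ge\dim\J^{n-2}$. For small $\varepsilon$, the part of $U$ where $|w|<3k+10$ is given simply by $|s|<1$, $|v|<1$. In this part $w$ changes by less than $3$ along any solution. Let
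\[
U_0=\{|s|<\tfrac12,\ |w|<1,\ |v|<\tfrac12\}.
\]
For $\xi=(s_0,w)$ with $|w|<5$ and
\[
\alpha=(v_1,s_1,\dots,v_k,s_k),\qquad|v_j|<1,\quad|s_j|<1,
\]
define a point $T_\alpha\xi$ as follows. Move from $\xi$ along the solution with $v=v_1$ until $s=s_1$, then along the solution with $v=v_2$ until $s=s_2$, and so on. Let $A(\xi)$ be the set of all the points $T_\alpha\xi$. For a solution $c$, let $A(c)$ be the union of the sets $A(\xi)$ over the points of $c$.

\subsection*{2)} Under $\alpha\mapsto T_\alpha\xi$, every nonempty open set has an image with nonempty interior. We use A.\,J.~Krener's argument \cite{Kre}. Let $(v_j,s_j)$ range over an open set $O_j\times I_j$. Suppose that the points reached after $j$ steps contain a submanifold $\Sigma_j$ which is not open. Some vector field \eqref{e.ctrl} with $v\in O_{j+1}$ is not everywhere tangent to $\Sigma_j$. Otherwise $\Sigma_j\times O_{j+1}$ would be tangent to both foliations, contrary to bracket generation. Following this field to times in $I_{j+1}$ sweeps out a submanifold of dimension $\dim\Sigma_j+1$. Open sets remain open under further steps, and $k\ge\dim\J^{n-2}$. The claim follows.

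\subsection*{3)} We compare the sets $A(\xi)$ along a solution. For a unit vector $e\in\R^m$ and $\theta=\pm1$ put
\[
h=e\cdot\lambda+2\theta s,\qquad\varphi(\xi)=\sup_{A(\xi)}h,\qquad\varphi(c)=\sup_{A(c)}h .
\]
By \eqref{e.ctrl},
\begin{equation}\label{e.model}
h(T_\alpha\xi)=e\cdot\lambda(\xi)+\sum_{j=1}^k(e\cdot v_j)(s_j-s_{j-1})+2\theta s_k+O(\varepsilon).
\end{equation}
The error is estimated in the $C^1$ norm with respect to $\xi$, uniformly in $\alpha$ and $e$.

Take $\theta=1$, omit the error, and let $\alpha$ range over the closure of its domain. Maximizing over the $v_j$ leaves the convex function $\sum|s_j-s_{j-1}|+2s_k$ on the cube $[-1,1]^k$. On the vertices with $s_1=1$ it is at most $2k-1-s_0$. On those with $s_1=-1$ it is at most $2k+1+s_0$, with equality only for $s_j=(-1)^j$. So for $s_0>-1$ the maximizer is unique and has $v_1=-e$. Restoring the error, we get
\begin{equation}\label{e.phi}
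\varphi(\xi)=e\cdot\lambda(\xi)+s_0+2k+1+O(\varepsilon).
\end{equation}
Moreover, by compactness, if $\varepsilon$ is small and $s_0\ge-\frac12$, then every $\alpha$ for which $h(T_\alpha\xi)$ is sufficiently close to $\varphi(\xi)$ has $e\cdot v_1<-\frac34$.

For such an $\alpha$, the derivative of $h(T_\alpha\xi)$ along a solution with $|v|<\frac12$ is
\[
e\cdot(v-v_1)+O(\varepsilon)\ge\tfrac18 .
\]
Hence $\varphi$ increases strictly along this solution for $s\ge-\frac12$. Symmetrically, for $\theta=-1$ it decreases strictly for $s\le\frac12$. We have proved:
\begin{itemize}
\item[(a)] if $(\xi,c)\in U_0$ and $\xi'\ne\xi$ is a point of $c$, then $\varphi(\xi')>\varphi(\xi)$ for some choice of $h$.
\end{itemize}

\subsection*{4)} We compare the sets $A(c)$ in a pencil. Let $(\xi,c)\in U_0$, and let $c'\ne c$ be a solution of the box through $\xi$. Let $v,v'$ be their parameters, and take $\theta=1$ and $e=(v'-v)/|v'-v|$.

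By \eqref{e.phi}, along $c$ we have $\varphi=\mathrm{const}+(1+e\cdot v)s+O(\varepsilon)$, where $1+e\cdot v\ge\frac12$. So $\varphi(c)$ is the supremum over the points of $c$ with $s\ge\frac34$. At such an abscissa the points of $c'$ and $c$ differ by
\[
(0,\dots,0,(s-s_0)(v'-v))+O(\varepsilon|v'-v|),\qquad s-s_0\ge\tfrac14 .
\]
By \eqref{e.model}, each function $h\circ T_\alpha$ is larger at the point of $c'$ by at least $|v'-v|/8$. Thus:
\begin{itemize}
\item[(b)] $\varphi(c')>\varphi(c)$ for some choice of $h$.
\end{itemize}

\subsection*{5)} We show that $\Phi$ is Borel on $U_0$. An \emph{$E$-move} replaces an element of $U$ by any element of its $E$-leaf, and a \emph{$V$-move} is defined similarly. Let $D\subset U$ be countable and dense. For $z\in U$ and each $z_*\in D$ record two bits: whether $z_*$ can be reached from $z$ by the sequence of moves $(VE)^kV$, and whether it can be reached by $E(VE)^kV$. This defines a map $\iota$ from $U$ to a Cantor space. Define $\bar\iota$ on $\bar U$ in the same way, using the points $\Phi(z_*)$.

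Since $\Phi$ is an incidence isomorphism, $\bar\iota\circ\Phi=\iota$. The relation of lying on a common leaf is $\sigma$-compact, and so are compositions of such relations. Hence $\iota$ and $\bar\iota$ are Borel.

In case (a), step 2) shows that $A(\xi')\setminus A(\xi)$ has nonempty interior. In case (b) the same holds for $A(c')\setminus A(c)$. Some element of $D$ lies over this interior. Therefore
\begin{equation}\label{e.sep}
z\in U_0,\quad z'\ne z\text{ on a leaf through }z\quad\Longrightarrow\quad\iota(z')\ne\iota(z).
\end{equation}

By the Chow--Rashevskii theorem each $z\in U_0$ is reached by a sequence of moves $z_0,z_1,\dots,z_N=z$ within $U_0$. Let $\Phi(z_0)=\bar z_0,\bar z_1,\dots,\bar z_N$ be a sequence of moves of the same kinds in $\bar U$, with $\bar\iota(\bar z_i)=\iota(z_i)$ for all $i$. Applying \eqref{e.sep} to $z_i$ and $\Phi^{-1}(\bar z_i)$, we find by induction that $\bar z_i=\Phi(z_i)$.

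So the graph of $\Phi|_{U_0}$ is the set of endpoints $(z_N,\bar z_N)$ of such pairs of sequences. It is a countable union of projections of Borel sets, hence analytic. A map between Polish spaces with analytic graph is Borel, and a Borel map has a continuous restriction to some comeagre set \cite[14.12 and 8.38]{Kec}.

\subsection*{6)} We show that $\Phi$ is continuous. Write $\Phi(\xi,c)=(f(\xi),g(c))$ locally. We use the following observation, in which the elements $a_i,a$ are either all points or all solutions.
\begin{itemize}
\item[$(*)$] Let $a_i$ be incident with $a_i'$ and $a_i''$, and let $a$ be incident with $a'\ne a''$. If the images of $a_i',a_i''$ converge to those of $a',a''$, then the images of $a_i$ converge to that of $a$.
\end{itemize}
Indeed, $\bar U$ is small, so the images of the $a_i$ stay in a compact set. Any limit of them is incident, in the strip, with the two different images of $a'$ and $a''$. There is only one such element.

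Let $X_0$ be the projection of $U_0$ to $\J^{n-2}$. By step 5), $f$ has a continuous restriction to a comeagre set $C\subset X_0$. Let $\xi_i\to\xi_0$ in $X_0$. Apply Lemma \ref{l.tree} to $U_0$, selecting two different elements from each open set. Each map $t\mapsto\zeta_j(\xi_i,t)$ is open. By Baire's theorem there is thus a $t$ near $t_0$ such that $\zeta_j(\xi_i,t)\in C$ for all $j$, for $i=0$, and for all large $i$.

For this $t$ the images of the terminal labels converge. Applying $(*)$ from the terminal vertices to the root, we get $f(\xi_i)\to f(\xi_0)$. So $f$ is continuous on $X_0$, and one more use of $(*)$ shows that $\Phi$ is continuous on $U_0$.

Finally, suppose that $\Phi$ is continuous near $(\xi,c)\in U$, and let $\xi'$ be another point of $c$. The map $g$ is continuous near $c$. Through each point near $\xi'$ we can choose two different solutions near $c$, depending continuously on the point. By $(*)$, $\Phi$ is continuous near $(\xi',c)$. The same argument applies along the leaves of $V$. So the set of elements near which $\Phi$ is continuous is nonempty and invariant under both kinds of moves. Since $U$ is connected, this set is all of $U$.

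By invariance of domain $\Phi$ is a homeomorphism, and Corollary \ref{cor.homeo} completes the proof.\qed

\end{document}
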